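\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[The action of $SO(n)$ on iterated loop spaces]
{The action of $SO(n)$ on the homology of iterated loop spaces in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaudens and Menichi computed $H_*(\Omega^nX;\Q)$ as an algebra over the homology of the framed $n$-disks operad when $X$ is $n$-connected. We give closed formulas for this structure over every field and for every pointed space $X$. Over an arbitrary commutative ring, we determine the classes of $H_*SO(n)$ which act trivially on all $n$-fold loop spaces. They form the ideal generated by the classes $d_ia_{4i-1}$, where $a_{4i-1}$ is the standard generator of degree $4i-1$ and $d_i$ is the denominator of $B_{2i}/2i$.
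\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq2$, $\K$ is a field, $R$ is a commutative ring, and spaces are well pointed and of CW type. Rotations of $S^n=\mathbb R^n\cup\{\infty\}$ give an action of $SO(n)$ on $\Omega^nX$. If $X$ has a pointed $SO(n)$-action, one uses the diagonal action $(g.f)(y)=g.f(g^{-1}y)$. In this way $\Omega^nX$ becomes an algebra over the framed $n$-disks operad $f\D_n$ \cite{Ge,SW}. Since $f\D_k$ is built from little disks and rotations, the $H_*f\D_n$-algebra $H_*(\Omega^nX;\K)$ amounts to the Pontryagin product and the Browder bracket, studied by F.~Cohen \cite[III]{CLM}, together with the action of $H_*SO(n)$. Our subject is this action.

We first name the generators of $H_*SO(n)$; see \cite[\S3.D]{Ha}. Let $r_\ell$ be the reflection in the hyperplane orthogonal to a line $\ell$, fix one such reflection $r_0$, and define $\kappa:\RP^{n-1}\to SO(n)$ by $\kappa(\ell)=r_0r_\ell$. The algebra $H_*(SO(n);\F_2)$ is exterior on the images $\rho_1,\dots,\rho_{n-1}$ of the nonzero classes of positive degree of $\RP^{n-1}$. The torsion of $H_*(SO(n);\Z)$ is killed by $2$. The quotient by the torsion is an exterior Hopf algebra on the primitive generators
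\[
a_{4i-1}\quad(2\leq 2i\leq n-1),\qquad\text{and, for $n$ even,}\quad \omega=\kappa_*[\RP^{n-1}].
\]
We fix an integral class of $SO(2i+1)$ representing $a_{4i-1}$, and keep the same name for all its images.

Suppose that $n$ is even and that $2$ is invertible. The class $\omega$ is then primitive, and it carries a point of $\D_n(2)\simeq S^{n-1}$ to a fundamental class. So, for the appropriate orientation, the operator $BV(x)=\omega\cdot x$ satisfies the Batalin-Vilkovisky relation
\begin{equation}\label{bv}
BV(xy)-(BVx)y-(-1)^{|x|}x(BVy)=(-1)^{|x|}\{x,y\}.
\end{equation}

Let $\Theta:SO(n)\to\Omega^n_1S^n$ be the inclusion into the monoid of pointed maps of degree one. Our starting point is the following result.

\begin{theor}[Gaudens and Menichi {\cite[\S2 and \S4]{GM}}]\label{gm}
i) If the action of $SO(n)$ on $X$ is the restriction along $\Theta$ of an action of $\Omega^n_1S^n$, then $H_q(SO(n);\Q)$ acts trivially on $H_*(\Omega^nX;\Q)$ for $q>0$, except possibly for $n$ even and $q=n-1$.

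ii) If $n$ is even and $X$ is $n$-connected with trivial action, then $BV$ vanishes on spherical classes. Consequently $H_*(\Omega^nX;\Q)$ is the free $BV_n$-algebra on the Lie algebra $\pi_*\Omega X\otimes\Q$.
\end{theor}

In positive characteristic, \cite{GM} expresses the action of spherical classes on spherical classes through the $J$-homomorphism. Gaudens \cite{Ga} later found the relations modulo $2$ between the $\rho_i$ and the Kudo-Araki operations, and computed $BV$ on $H_*(\Omega^2S^k;\F_2)$. Quesney \cite{Qu} constructed a $BV$ operator on the double cobar construction, for double suspensions and for rational coefficients.

We extend both parts of Theorem~\ref{gm}. The two results are stated in Section~\ref{statements}.

Theorem~\ref{formulas} replaces part ii). It gives the action of every generator of $H_*(SO(n);\K)$ on every class of $H_*(\Omega^nX;\K)$, for any field and any pointed space. For instance, in characteristic other than $2$,
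\[
BV(x)=-\tfrac12\sum(-1)^{|x'|}\{x',\chi x''\}\,x''',
\]
where $\chi$ is the antipode. This formula is proved in Section~\ref{sec:bv}, and the remaining ones in Sections~\ref{sec:comp} and~\ref{sec:Jp}.

Theorem~\ref{ideal} replaces part i). Over any commutative ring, the classes which always act trivially are exactly those of the ideal generated by the $d_ia_{4i-1}$, where
\[
d_i=\text{the denominator of }B_{2i}/2i\qquad(d_1,d_2,d_3,d_4=12,\,120,\,252,\,240).
\]
No connectivity hypothesis on $X$ enlarges this ideal. In particular, as a natural operator on integral homology, $a_{4i-1}$ has order exactly $d_i$. This is half the order of the image of $J$ in the stable $(4i-1)$-stem. The proof occupies Sections~\ref{sec:Jz} and~\ref{sec:ideal}. Over $\Z$ we obtain this annihilator, but not a closed formula for the operators.

Several ingredients modulo $p$ are due to others. Cohen \cite[IV.3.2]{CLM} computed composition products up to error terms, and Gaudens \cite{Ga} determined these terms for $p=2$. The homology of the $J$-homomorphism goes back to Milgram \cite{Mi} for $p=2$; see also \cite[II]{CLM}. The map $U\to QS^0$ was computed in mod $p$ homology by Mann, Miller and Miller \cite{MMM}. We prove these results in the form that we need.

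\section{$H_*f\D_n$-algebra structures on $H_*\Omega^nX$}\label{statements}

Over a field, $H_*\Omega^nX$ is a commutative and cocommutative Hopf algebra. We write $\psi x=\sum x'\otimes x''$ for its coproduct and $\sum x'\otimes x''\otimes x'''$ for the iterated coproduct. In characteristic $p>0$ we write our formulas over $\F_p$; they extend linearly to $\K$. Let $\beta$ be the Bockstein, and let $Sq^j_*$ and $P^j_*$ be the duals of the Steenrod operations.

We use the operations of \cite[III.1]{CLM}. The \emph{index} of $Q^sy$ is $s-|y|$ if $p=2$, and $2s-|y|$ if $p$ is odd. The class $Q^sy$ is defined when the index is at most $n-1$, and is zero when the index is negative. In index $n-1$ it is the top operation $\xi y$. For $p$ odd, we put $\bar Q^sy=\beta Q^sy$ in index less than $n-1$, and $\bar Q^sy=\zeta y$ in index $n-1$.

For $p=2$, write $\psi x=\sum_k y_k\otimes y_k+\sum_l(z_l\otimes w_l+w_l\otimes z_l)$ and set
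\begin{equation}\label{T2}
\begin{aligned}
T_sx&=\sum_jQ^{s+j}Sq^j_*x\qquad(s<n-1),\\
T_{n-1}x&=\sum_k\xi y_k+\sum_l\{z_l,w_l\}+\sum_{2j<|x|}Q^{n-1+j}Sq^j_*x.
\end{aligned}
\end{equation}
For $p$ odd, set
\begin{equation}\label{Tp}
\begin{aligned}
T_sx&=\sum_jQ^{s+j}P^j_*x&&(2s<n-1),\\
\bar T_sx&=\sum_j\bigl(\bar Q^{s+j}P^j_*x-Q^{s+j}P^j_*\beta x\bigr)&&(2s\leq n-1).
\end{aligned}
\end{equation}
By instability, $Sq^j_*x=0$ for $2j>|x|$, $P^j_*x=0$ for $2pj>|x|$, and $P^j_*\beta x=0$ for $2pj>|x|-2$. Hence all these terms are defined. The only ones of index $n-1$ are the $\xi y_k$ and, when $2s=n-1$, the term $\bar Q^{s+j}P^j_*x$ with $2pj=|x|$.

\begin{theor}\label{formulas}
Let $X$ be any pointed space with trivial action, let $\K$ have characteristic $p\geq0$, and let $x\in H_*(\Omega^nX;\K)$.

a) If $p\neq2$ and $n$ is even, then
\[
BV(x)=-\tfrac12\sum(-1)^{|x'|}\{x',\chi x''\}\,x'''.
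\]

b) If $p=2$ and $1\leq i\leq n-1$, then
\[
\rho_i\cdot x=\sum T_i(x')\,\chi(x'').
\]

c) If $p$ is odd and $2i=s(p-1)\leq n-1$, then
\[
a_{4i-1}\cdot x=\pm\sum_{k=1}^s\sum\bar T_k(x')\,\chi(T_{s-k}x'')\,x''',
\]
with a sign which depends only on $p$ and on the generator $a_{4i-1}$.

d) If $p=0$, or if $p$ is odd and $p-1$ does not divide $2i$, then $a_{4i-1}\cdot x=0$.
\end{theor}

\begin{rem}
Suppose that $X$ has a nontrivial pointed action. By \cite[\S3]{GM}, the diagonal action of $a$ is $x\mapsto\sum a'\cdot(a''\cdot_Tx)$, where $\cdot$ is the action computed above and $\cdot_T$ is induced by the action on $X$. So Theorem~\ref{formulas} also gives the diagonal action in terms of $\cdot_T$.
\end{rem}

\begin{theor}\label{ideal}
Let $R$ be a commutative ring and let $m\geq1$. For $a\in H_*(SO(n);R)$ the following are equivalent.
\begin{itemize}
\item[i)] The class $a$ acts as zero on $H_*(\Omega^nX;R)$ whenever the action on $X$ is the restriction of an action of $\Omega^n_1S^n$.
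\item[ii)] The class $a$ acts as zero on $H_*(\Omega^nX;R)$ for every $m$-connected space $X$ with trivial action.
\item[iii)] $\Theta_*a=0$ in $H_*(\Omega^n_1S^n;R)$.
\item[iv)] The class $a$ lies in the ideal generated by the $d_ia_{4i-1}$, $2\leq2i\leq n-1$.
\end{itemize}
\end{theor}

We shall use the classical description of the $d_i$, due to von Staudt:
\begin{equation}\label{staudt}
v_p(d_i)=1+v_p(2i)\ \text{ if }(p-1)\mid 2i,\qquad v_p(d_i)=0\ \text{ otherwise.}
\end{equation}
In particular every $d_i$ is even, so that $d_ia_{4i-1}$ does not depend on the chosen representative.

\section{Composition products and the $BV$ operator}\label{sec:bv}

We write $*$ for the Pontryagin product of $\Omega^nS^n$ and of $QS^0$, and $[k]$ for the class of the component of degree $k$. For $c\in H_*\Omega^nS^n$ and $x\in H_*\Omega^nX$, let $\Phi(c)x$ be the image of $c\times x$ under $(g,f)\mapsto f\circ g$. If $\inv$ denotes inversion in $SO(n)$, then
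\begin{equation}\label{action}
a\cdot x=\Phi(\Theta_*\inv_*a)\,x.
\end{equation}
Over a field, let $\mu$ be the product of $H_*\Omega^nX$, and let $u\star v=\mu(u\otimes v)\psi$ be the convolution of two endomorphisms. The map $g\mapsto f\circ g$ is an $n$-fold loop map which sends the identity to $f$. Therefore, as in \cite[\S5]{GM},
\begin{equation}\label{conv}
\Phi(c*c')=\Phi(c)\star\Phi(c'),\qquad\Phi(\chi c)=\chi\,\Phi(c),\qquad\Phi([1])=\id.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{formulas} a)]
Write $B=BV$. Since $\omega$ is primitive and the constant map is fixed, $B$ is a coderivation and $B(1)=0$.

The antipode is induced by $f\mapsto f\circ r_0$. We have $r_0\kappa(\ell)r_0=\kappa(\ell)^{-1}$, so conjugation by $r_0$ sends $\omega$ to $\inv_*\omega=-\omega$. Hence $B\chi=-\chi B$.

Compose the identity $\psi B=(B\otimes1+1\otimes B)\psi$ with $\mu(1\otimes\chi)$. As $B$ has positive degree, we get $0=B\star\chi+\id\star\chi B$. Thus
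\[
\id\star B\chi=B\star\chi.
\]
Now put $\delta(x)=\sum(-1)^{|x'|}\{x',\chi x''\}$ and apply \eqref{bv} to $\sum x'\otimes\chi x''$. The product $\sum x'\chi(x'')$ is a multiple of $1$, so it is killed by $B$. We obtain
\[
\delta=-B\star\chi-\id\star B\chi=-2\,B\star\chi.
\]
Since $\chi$ is the convolution inverse of $\id$, this gives $B=-\frac12\,\delta\star\id$.
\end{proof}

Brackets with $1$ are zero. So in characteristic other than $2$, the operator $BV$ kills all primitive classes, for every even $n$ and every $X$. This contains Theorem~\ref{gm}~ii).

\section{Composition with the classes $Q^s{[1]}$}\label{sec:comp}

In this section the coefficients are $\F_p$. Put $q_s=Q^s[1]\in H_*\Omega^n_pS^n$.

\begin{proposition}\label{comp}
In the ranges indicated in \eqref{T2} and \eqref{Tp}, we have $\Phi(q_s)=T_s$ and, for $p$ odd, $\Phi(\beta q_s)=\bar T_s$.
\end{proposition}

Let $M=\Omega^nX$, $H=H_*M$ and $F=\D_n(p)$, and consider
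\[
D=F\times_{\Sigma_p}M^p\longrightarrow D_\infty=E\Sigma_p\times_{\Sigma_p}M^p.
\]
The group $H_*D$ is the part of weight $p$ of the homology of the free $\D_n$-algebra on $M_+$. Products, brackets and operations of weight $p$ thus define classes in $H_*D$. The structure map $\theta:D\to M$ sends them to the classes of the same name in $H$. Let $\tr:H_*D\to H_*F\otimes H^{\otimes p}$ be the transfer.

\begin{lem}\label{detect}
A class of $H_*D$ is zero if its transfer and its image in $H_*D_\infty$ are both zero.
\end{lem}

\begin{proof}
Fix a homogeneous basis of $H$. By \cite[III.3.1]{CLM}, $H_*D$ is spanned by two families. The first consists of the monomials of length $p$ in the basis and of the operations of positive index on basis elements. It maps to a linearly independent family in $H_*D_\infty$. The second consists of the products of iterated brackets which contain at least one bracket, and it maps to zero. So the kernel of $H_*D\to H_*D_\infty$ is the image of $\tilde H_*F\otimes H^{\otimes p}$.

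The homology of $F$ is a direct sum indexed by the partitions of the set $\{1,\dots,p\}$. A partition with $p-k$ blocks contributes in degree $k(n-1)$. A $p$-cycle preserves only the two trivial partitions, and it fixes a word of length $p$ in the basis only if that word is constant. Hence the $\Sigma_p$-module $\tilde H_*F\otimes H^{\otimes p}$ is the sum of
\begin{itemize}
\item the modules $H_{(p-1)(n-1)}F\otimes y^{\otimes p}$, for $y$ in the basis, and
\item a sum $P$ of modules induced from subgroups of order prime to $p$.
\end{itemize}
The former map to brackets of $p$ copies of $y$. These vanish, because $\{y,y\}=0$ for $p=2$ and $\{y,\{y,y\}\}=0$ for $p$ odd \cite[III.1.2]{CLM}. The kernel is therefore the image of the coinvariants $P_{\Sigma_p}$. The composite of $P_{\Sigma_p}\to H_*D$ with $\tr$ is the norm, which is injective because $P$ is projective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comp}]
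The classes $c=q_s$ and $c=\beta q_s$ come from $F/\Sigma_p$, and $\Phi(c)x=\theta_*d_*(c\times x)$, where $d:F/\Sigma_p\times M\to D$ is induced by the diagonal of $M$. We show that $d_*(c\times x)$ is given in $H_*D$ by the right-hand side of \eqref{T2} or \eqref{Tp}.

In $H_*D_\infty$, the classical evaluation of $d_*$ (\cite[Proposition 9.1]{Ma}, \cite[II.1.6]{CLM}) reads
\begin{equation}\label{stable}
d_*(q_s\times x)=\sum_jQ^{s+j}P^j_*x,
\end{equation}
with $Sq^j_*$ in place of $P^j_*$ if $p=2$. Applying $\beta$ gives the formula for $\beta q_s$. For $p=2$, the sum $\sum y_k$ is $Sq_*^{|x|/2}x$, or zero if $|x|$ is odd. Thus the two sides agree in $H_*D_\infty$. By naturality, their transfers have the same component in $H_0F\otimes H^{\otimes p}$.

It remains to compare the components in $\tilde H_*F\otimes H^{\otimes p}$. The transfer of $d_*(c\times x)$ is the tensor product of $\tr(c)$ with the $p$-fold coproduct of $x$. We distinguish three kinds of terms.

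An operation of index less than $n-1$ comes from $\D_{n-1}(p)$, and so does its Bockstein. The inclusion $\D_{n-1}(p)\to F$ is null-homotopic. So such terms contribute nothing, on either side.

The operation $\zeta$ occurs only when $p$ is odd and $2s=n-1$, so that $n\geq3$. The class $\zeta y$ is represented by the tensor product of $y^{\otimes p}$ with a chain of $F$ of degree $(p-1)(n-1)-1$. The homology of $F$ vanishes in that degree, so $\tr(\zeta y)=0$. This also applies to $\beta q_s=\zeta[1]$.

Finally let $p=2$ and $s=n-1$. Then $\tr(q_s)=[S^{n-1}]$, and
\[
\tr(\xi y)=[S^{n-1}]\otimes y\otimes y,\qquad\tr\{z,w\}=[S^{n-1}]\otimes(z\otimes w+w\otimes z).
\]
Both sides have component $[S^{n-1}]\otimes\psi x$. We conclude by Lemma~\ref{detect}.
\end{proof}

\section{The $J$-homomorphism in homology modulo $p$}\label{sec:Jp}

Let $J:SO(n)\to\Omega^n_0S^n$ be the translate of $\Theta$ by $[-1]$. We also write $J:SO\to Q_0S^0$ for the stable map. We recall the following facts from \cite[I.4 and III.3]{CLM}.

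\begin{theor}\label{cohen}
The algebra $H_*(Q_0S^0;\F_p)$ is free graded commutative on the translates to $Q_0S^0$ of the admissible monomials $Q^I[1]$ whose operations all have positive index. If $p=2$ or if $n$ is odd, then $H_*(\Omega^n_0S^n;\F_p)$ maps isomorphically onto the subalgebra generated by the monomials whose innermost operation has index at most $n-1$.
\end{theor}

\noindent{\bf Degrees of fiberwise maps.}
Let $V$ be a vector bundle over a finite complex $Z$. A fiberwise proper self-map $f$ of $V$ has a degree $\deg f$ in the stable cohomotopy ring $\pi^0(Z)=[Z,QS^0]$. This degree is multiplicative under composition. If $f$ is fiberwise transverse to zero, the Pontryagin-Thom construction writes $\deg f$ as a sum over the components of $f^{-1}(0)$. If the zero section is one of them, it contributes the degree of the derivative. A finite covering of $Z$ along which the derivative is a positive scalar contributes the transfer of $1$.

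On the tautological line bundle over $\RP^{n-1}$, the map $u\mapsto(|u|^2-1)u$ is properly homotopic to the identity. Hence $1=\deg r_\ell+\tau$, where $\tau$ is the transfer of the double covering. It follows that $\deg\kappa(\ell)^{-1}=\deg(r_\ell r_0)=\tau-1$. By Theorem~\ref{cohen} we recover the classical formula
\begin{equation}\label{milgram}
\Theta_*\inv_*\rho_i=q_i*[-1]\qquad\text{in }H_*(\Omega^n_1S^n;\F_2).
\end{equation}

To reach the $a_{4i-1}$ we use complex lines. Let $L$ be the tautological bundle over $\CP^N$, with $N$ large compared with the degrees considered. Letting $z\in S^1$ act on a line by multiplication, and trivially on its orthogonal complement, gives maps
\[
S^1\times\CP^N\to S^1\wedge\CP^N_+\to U\to SO.
\]
The composite with $J$ represents $\varepsilon=\deg(z:L\to L)-1$. Let $\gamma_j\in H_{2j}(\CP^N;\Z)$ be dual to $c_1(L)^j$, and let $u_k\in H_{2k-1}(SO;\Z)$ be the image of $[S^1]\times\gamma_{k-1}$.

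\begin{lem}\label{generator}
In $H_*(SO;\Z)$ we have $a_{4i-1}=\pm u_{2i}$ modulo torsion.
\end{lem}

\begin{proof}
The class $u_{2i}$ comes from a suspension, so it is primitive. Modulo torsion it is thus a multiple of $a_{4i-1}$. The Pontryagin class $p_i$ reduces to $w_{2i}^2$ modulo $2$, so its cohomology suspension is of the form $2\alpha$ with $\alpha\in H^{4i-1}(SO;\Z)$. On $BU$ we have $p_i=\pm2c_{2i}$ modulo decomposables, and the suspension of $c_{2i}$ takes the value $\pm1$ on the class defining $u_{2i}$. Hence $\langle\alpha,u_{2i}\rangle=\pm1$.
\end{proof}

Let $B=S^{2N+1}/C_p$, and let $\tau\in\pi^0(B)$ be the transfer of $1$. Define $\lambda:S^1\times B\to B$ by $\lambda(z,[v])=[z^{-1/p}v]$. Let $\eta\in\pi^0(S^1)$ be the Hopf class. We suppress pull-backs along projections from the notation.

\begin{lem}\label{polygon}
In $\pi^0(S^1\times B)$ we have $\varepsilon=\lambda^*\tau-\tau-\eta\tau$.
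\end{lem}

\begin{proof}
The fiber of $L$ over $[v]$ is $\mathbb Cv$, and the formula
\[
f_z(wv)=(zw^p-1)\,wv
\]
does not depend on the representative $v$. The map $f_z$ vanishes at $0$, where its derivative $-1$ is homotopic to $1$ through complex scalars. It also vanishes where $w^p=z^{-1}$, and there its derivative is $p$. So $\deg f_z=1+\lambda^*\tau$.

Both $f_z$ and $zf_1$ are properly homotopic to $wv\mapsto zw^{p+1}v$. Therefore
\[
1+\lambda^*\tau=(1+\varepsilon)(1+\tau).
\]
The bundle $L$ is trivial over $S^{2N+1}$, so the pull-back of $\varepsilon$ to $S^1\times S^{2N+1}$ is $\eta$. The projection formula gives $\varepsilon\tau=\eta\tau$.
\end{proof}

Put $q(t)=\sum_sq_st^s$. This series is group-like, with inverse $\chi q(t)$ for the product $*$. For $p$ odd, define $b_s$ by $\sum_sb_st^s=\beta q(t)*q(t)^{-1}$, that is,
\[
b_s=\sum_{k=1}^s\beta q_k*\chi q_{s-k}.
\]
For $p=2$, let $x_1=q_1*[-2]$ be the Hurewicz image of $\eta$.

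\begin{proposition}\label{Jp}
i) Let $p$ be odd. In $H_*(\Omega^n_0S^n;\F_p)$, the class $J_*a_{4i-1}$ is $\pm b_s$ if $2i=s(p-1)$, and it is zero if $p-1$ does not divide $2i$.

ii) In $H_*(Q_0S^0;\F_2)$, the class $J_*u_{2i}$ is the sum of $Q^{4i-2}x_1$ and of the coefficient of $t^{4i-2}$ in $\frac{dq}{dt}*q(t)^{-1}$.
\end{proposition}

\begin{proof}
The classes $\varepsilon$, $\lambda^*\tau-\tau$ and $\eta\tau$ vanish on $\{1\}\times B$. They lie in the summand $[S^1\wedge B_+,Q_0S^0]$ of $\pi^0(S^1\times B)$. On this summand the induced map in reduced homology is additive, so we may treat the terms of Lemma~\ref{polygon} separately.

In our range of degrees $B$ is $BC_p$, and $\lambda$ is the product with a generator of $\pi_1BC_p$. Let $e_j$ be the standard basis of $H_*(B;\F_p)$, in which $e_{2j}$ maps to $\gamma_j$. Put $e(t)=\sum e_{2j}t^j$ if $p$ is odd, and $e(t)=\sum e_jt^j$ if $p=2$. In both cases $e(t)$ is group-like, whence
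\begin{equation}\label{diff}
(\lambda^*\tau-\tau)_*\bigl([S^1]\times e(t)\bigr)=\tau_*\lambda_*\bigl([S^1]\times e(t)\bigr)*\bigl(\tau_*e(t)\bigr)^{-1}.
\end{equation}

Let $p$ be odd. Then $\lambda_*([S^1]\times e(t))=\pm t^{-1}\beta e(t)$. By the definition of the Dyer-Lashof operations, $\tau_*e(t)=q(-t^{p-1})$. The term $\eta\tau$ is killed by $2$ and does not contribute. Taking the coefficient of $t^{2i-1}$ in \eqref{diff} and using Lemma~\ref{generator}, we obtain i) in $Q_0S^0$. When $2i=s(p-1)$ we have $2s\leq2i$, so $b_s$ is defined in $\Omega^{2i+1}S^{2i+1}$. By Theorem~\ref{cohen}, i) holds for $n=2i+1$. It follows for larger $n$ by suspension.

Let $p=2$. Then $\lambda_*([S^1]\times e_j)=(j+1)e_{j+1}$ and $\tau_*e(t)=q(t)$, so \eqref{diff} equals $\frac{dq}{dt}*q(t)^{-1}$. The term $\eta\tau$ sends $[S^1]\times e_j$ to the composition product of $x_1$ and $q_j$. This is $Q^jx_1$ by \eqref{stable}.
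\end{proof}

\begin{proof}[Proof of Theorem~\ref{formulas} b), c) and d)]
By \eqref{action}, \eqref{conv}, \eqref{milgram} and Proposition~\ref{comp}, the class $\rho_i$ acts as $T_i\star\chi$. This is b).

In characteristic other than $2$ the class $a_{4i-1}$ is primitive, so
\[
\Theta_*\inv_*a_{4i-1}=-J_*a_{4i-1}*[1].
\]
For $p$ odd, Propositions~\ref{Jp} and~\ref{comp} show that $a_{4i-1}$ acts as $\pm\sum_k\bar T_k\star\chi T_{s-k}\star\id$ in case c), and as zero in case d). For $p=0$ it acts as zero because $\Omega_0^{2i+1}S^{2i+1}$ is rationally acyclic.
\end{proof}

\begin{cor}
Let $x\in H_*(\Omega^nX;\F_p)$ be the Hurewicz image of an element of $\pi_j\Omega^nX$, $j\geq1$. If $p=2$, then $\rho_i\cdot x=Q^ix$. If $p$ is odd and $2i=s(p-1)$, then $a_{4i-1}\cdot x=\pm\beta Q^sx$.
\end{cor}

\begin{proof}
The class $x$ is primitive, and it is killed by $\beta$ and by the dual Steenrod operations of positive degree. For $k>0$, the operators $T_k$ and $\bar T_k$ kill $1$.
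\end{proof}

For $n=p=2$, this says that $BV(x)=x^2$ if $j=1$ and $BV(x)=0$ if $j\geq2$. The case $X=S^3$, $j=1$ is the example of \cite[\S6]{GM}.

\section{The $J$-homomorphism in integral homology}\label{sec:Jz}

For a finitely generated abelian group $A$, a prime $p$ and $r\geq1$, put
\[
F^r_pA=A/\bigl(pA+\ker p^{r-1}\bigr)\cong p^{r-1}A/p^rA.
\]
Let $E^r(Z)$ be the mod $p$ homology Bockstein spectral sequence of a space $Z$ of finite type, with differentials $\beta_r$. It is a spectral sequence of coalgebras, and of Hopf algebras if $Z$ is a loop space. Reduction modulo $p$ embeds $F^r_pH_*(Z;\Z)$ naturally in $E^r(Z)$ \cite{Br}.

\begin{lem}\label{pure}
Let $f:A\to A'$ be a map of finitely generated abelian groups which is injective on every $F^r_p$. Then $f\otimes G$ is injective for every abelian group $G$.
\end{lem}

\begin{proof}
By induction on $r$, the map $A/p^rA\to A'/p^rA'$ is injective for all $p$ and $r$. So $f$ itself is injective. The lemma thus holds for cyclic $G$, and in general by direct sums and direct limits.
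\end{proof}

\noindent{\bf The Bockstein spectral sequence of $Q_0S^0$.}
This spectral sequence is computed in \cite[I.4]{CLM}. We need to see it as a tensor product, so we group the generators of Theorem~\ref{cohen} into \emph{blocks}. Translations commute with all Bocksteins and are omitted. We write $P[\ ]$ and $E[\ ]$ for polynomial and exterior algebras.

Let $p$ be odd. Call a generator $y$ \emph{leading} if its outermost operation carries no Bockstein. Its block is the subalgebra generated by $y$ and $\beta y$. The block is acyclic if $|y|$ is odd. If $|y|$ is even, its homology is $P[y^p]\otimes E[y^{p-1}\beta y]$.

Let $p=2$, and write $Q_j$ for the operation of index $j$. The generators are the $Q_{i_1}\cdots Q_{i_k}[1]$ with $1\leq i_1\leq\dots\leq i_k$. The degree of such a generator has the parity of $i_1$. Put $i_2=0$ if $k=1$. Since $\beta Q^s=(s-1)Q^{s-1}$, the Bockstein lowers $i_1$ by one if $i_1\equiv i_2\pmod2$, and is zero otherwise; here $Q_0$ is the square.

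Call a generator $y$ \emph{leading} if $i_1\equiv i_2$ and $i_1\geq2$. Let $w$ be the one of $y$ and $\beta y$ which has odd degree. The block of $y$ is
\[
P[y,\beta y,Q_1w,Q_1^2w,\dots],\qquad\text{with}\quad\beta Q_1^jw=(Q_1^{j-1}w)^2.
\]
Every generator belongs to exactly one block. Indeed, a generator with $i_1\not\equiv i_2$ is the Bockstein of a unique leading one, and a generator with $i_1=1$ and $i_2$ odd is uniquely of the form $Q_1^jw$ with $j\geq1$.

If $|y|$ is odd, the block is the tensor product of the acyclic complexes $E[y]\otimes P[\beta y]$ and $E[Q_1^jw]\otimes P[(Q_1^{j-1}w)^2]$. If $|y|$ is even, filtering by the exponent of $y$ shows that the block maps quasi-isomorphically onto its quotient $P[y]\otimes E[\beta y]$. Its homology is then $P[y^2]\otimes E[y\beta y+Q_1\beta y]$.

For every $p$, the differential algebra $E^1(Q_0S^0)$ is the tensor product of the blocks. The higher Bocksteins of powers are given by \cite[Proposition 6.8]{Ma}. They yield, for $r\geq2$,
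\begin{equation}\label{bss}
E^r(Q_0S^0)=\bigotimes_yP\bigl[y^{p^{r-1}}\bigr]\otimes E\bigl[\beta_ry^{p^{r-1}}\bigr].
\end{equation}
Here $y$ runs over the leading generators of even degree. The class $\beta_ry^{p^{r-1}}$ is represented by $y^{p^{r-1}-1}\beta y$ for $p$ odd, and by $y^{2^{r-1}-2}(y\beta y+Q_1\beta y)$ for $p=2$.

\begin{lem}\label{injZ}
For $n$ odd, the map $H_*(\Omega^n_0S^n;\Z)\to H_*(Q_0S^0;\Z)$ is injective.
\end{lem}

\begin{proof}
At every prime, the subalgebra $E^1(\Omega^n_0S^n)$ of Theorem~\ref{cohen} is a tensor product of whole blocks. The only point to check is that for $p=2$ it contains $Q_{2j}[1]$ whenever it contains $Q_{2j-1}[1]$. This holds because $n-1$ is even. By induction on $r$, the page $E^r(\Omega^n_0S^n)$ maps isomorphically onto the corresponding tensor factor of \eqref{bss}. Now apply Lemma~\ref{pure}.
\end{proof}

\begin{proposition}\label{upper}
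We have $d_i\,J_*a_{4i-1}=0$ in $H_*(\Omega^n_0S^n;\Z)$.
\end{proposition}

\begin{proof}
We may assume that $n=2i+1$. By Lemmas~\ref{injZ} and~\ref{generator}, and because $d_i$ is even, it suffices to show that $d_i$ kills the element $u=J_*u_{2i}$ of the finite group $H_{4i-1}(Q_0S^0;\Z)$. We localize at a prime $p$.

For $p$ odd we use Adams' argument for line bundles \cite{Ad}. Let $k>0$ generate $(\Z/p^2)^\times$. The $k$-th power map $L\to L^{\otimes k}$ is a $p$-local equivalence of sphere bundles, and it intertwines multiplication by $z$ with multiplication by $z^k$. So $\varepsilon$ is $p$-locally invariant under the self-map $(z,L)\mapsto(z^k,L^{\otimes k})$ of $S^1\times\CP^N$. This map multiplies $[S^1]\times\gamma_{2i-1}$ by $k^{2i}$. Hence $(k^{2i}-1)u=0$, and $v_p(k^{2i}-1)=v_p(d_i)$ by \eqref{staudt}.

For $p=2$ that argument would lose a factor $2$, so we proceed differently. Suppose that $u$ has order $2^r$ with $r\geq2$. Write $2^{r-1}u=2^{h-1}v$ with $h\geq r$ maximal. Then $v$ is nonzero in $E^h(Q_0S^0)$.

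Since $u$ comes from a suspension, it is killed by the reduced diagonal $Q_0S^0\to Q_0S^0\wedge Q_0S^0$. The reduced diagonal of $v$ is therefore killed by $2^{h-1}$, and so it vanishes in $E^h$. Thus $v$ is a nonzero primitive element of odd degree in a connected commutative Hopf algebra. It is indecomposable by \cite[Proposition 4.21]{MM}. By \eqref{bss}, its degree $4i-1$ is of the form $2^{h-1}|y|-1$ with $|y|$ even. Hence $r\leq h\leq v_2(4i)=v_2(d_i)$.
\end{proof}

\begin{proposition}\label{lower}
If $p^r$ divides $d_i$, then $J_*u_{2i}$ is nonzero in $E^r(Q_0S^0)$.
\end{proposition}

\begin{proof}
Write $2i=s(p-1)$. By \eqref{staudt}, $p^{r-1}$ divides $s$. Let $y=q_1*[-p]$ if $p$ is odd, and $y=q_2*[-2]$ if $p=2$. Let
\[
\pi:H_*(Q_0S^0;\F_p)\to P[y]\otimes E[\beta y]
\]
be the algebra map which kills all the generators other than $y$ and $\beta y$. By the description of the blocks and \eqref{bss}, it induces a map from $E^r(Q_0S^0)$ to the spectral sequence with pages $P[y^{p^{r-1}}]\otimes E[y^{p^{r-1}-1}\beta y]$. The element $y^{s-1}\beta y$ is nonzero on the $r$-th of these pages. So it suffices to prove that
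\[
\pi(J_*u_{2i})=\pm y^{s-1}\beta y.
\]

For $p$ odd, $\pi(q(t)*[-p])=1+yt$. Thus $\pi(b_s)$ is the coefficient of $t^s$ in $t\beta y/(1+yt)$, as required.

For $p=2$ we have $s=2i$, $\beta y=x_1$ and $\pi(q(t)*[-2])=1+x_1t+yt^2$. Hence $\pi$ sends $\frac{dq}{dt}*q(t)^{-1}$ to $x_1/(1+yt^2)$, whose coefficient of $t^{4i-2}$ is $y^{2i-1}x_1$. By Proposition~\ref{Jp}, it remains to see that $\pi$ kills
\[
Q^{4i-2}x_1=\sum_{j+k=4i-2}Q^jQ^1[1]*Q^k[-2].
\]
By the Cartan formula, $Q^k[-2]$ is a square, possibly zero. By the Adem relations, $Q^jQ^1[1]$ is a sum of squares and of generators of length two. So $\pi(Q^{4i-2}x_1)$ is a sum of squares. Since it has odd degree, it is zero.
\end{proof}

\section{The classes of $H_*(SO(n);R)$ which act trivially}\label{sec:ideal}

Let $A=H_*(SO(n);\Z)$, let $A_t$ be its torsion subgroup, and let $I$ be the ideal generated by the $d_ia_{4i-1}$. We have $I\subset2A$, and $2A$ embeds in $A/A_t$. Hence
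\begin{equation}\label{quot}
A/I\cong A_t\oplus\bigoplus_S(\Z/d_S)\,S.
\end{equation}
Here $S$ runs over the monomial basis of the exterior algebra $A/A_t$, and $d_S$ is the greatest common divisor of the $d_i$ such that $a_{4i-1}$ occurs in $S$; if none occurs, $d_S=0$. The map $\Theta_*$ is a ring homomorphism for the composition product. By Proposition~\ref{upper}, it factors through $A/I$.

\begin{proposition}\label{split}
The map $A/I\to H_*(\Omega^n_1S^n;\Z)$ is injective on every $F^r_p$.
\end{proposition}

\begin{proof}
If $p^r=2$, then $F^r_p(A/I)=A/2A$ embeds in $H_*(SO(n);\F_2)$. The mod $2$ cohomology of $SO(n)$ is generated by the suspensions of the Stiefel-Whitney classes. These are defined for spherical fibrations, so $\Theta_*$ is injective modulo $2$.

Now let $p^r>2$. Then $E^r(SO(n))=(A/A_t)\otimes\F_p$. By \eqref{quot}, $F^r_p(A/I)$ is the subcoalgebra spanned by the monomials in $\omega$ (if $n$ is even) and in those $a_{4i-1}$ for which $p^r$ divides $d_i$. A map of connected coalgebras is injective as soon as it is injective on primitive elements. So we must show that the images under $J_*$ of these generators are linearly independent in $E^r(\Omega^n_0S^n)$.

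The $a_{4i-1}$ in question have distinct degrees. They have nonzero images in $E^r(Q_0S^0)$ by Lemma~\ref{generator} and Proposition~\ref{lower}. The class $\omega$ has zero image there, because $[\RP^{n-1}]$ has order $2$ in $\RP^n$. It remains to see that $J_*\omega\neq0$ in $E^r(\Omega^n_0S^n)$.

The class $2\omega$ is the Hurewicz image of the composite $S^{n-1}\to\RP^{n-1}\to SO(n)$. Followed by the evaluation $SO(n)\to S^{n-1}$, this map has degree $\pm2$. Its image under the $J$-homomorphism is thus the Hopf construction on a map of bidegree $(\pm2,1)$, and it has Hopf invariant $\pm2$. Consequently the James-Hopf map $\Omega^n_0S^n\to\Omega^nS^{2n-1}$ sends $J_*\omega$ to a generator of $H_{n-1}(\Omega^nS^{2n-1};\Z)=\Z$. This generator is nonzero on every page.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideal}]
iii) $\Leftrightarrow$ iv). By Proposition~\ref{upper}, iv) implies iii). For the converse, put $A'=H_*(\Omega^n_1S^n;\Z)$. By Proposition~\ref{split} and Lemma~\ref{pure}, both $A/I\to A'$ and $(A/I)\otimes R\to A'\otimes R$ are injective. In particular $A_t$ embeds in $A'$, so that $\mathrm{Tor}(A,R)\to\mathrm{Tor}(A',R)$ is injective. By the universal coefficient theorem, the kernel of $\Theta_*$ on $H_*(SO(n);R)$ lies in $A\otimes R$. It is therefore the image of $I\otimes R$.

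iii) $\Rightarrow$ i). We argue as in \cite[\S2]{GM}. The connected monoid $\Omega^n_1S^n$ has a homotopy inverse $\iota$, and $\Theta\circ\inv\simeq\iota\circ\Theta$. The diagonal action is thus homotopic to the restriction along $\Theta$ of the map $(g,f)\mapsto g.(f\circ\iota(g))$.

i) $\Rightarrow$ ii) is clear.

ii) $\Rightarrow$ iii). Let $Y$ be the Thom space of $L^{\oplus m}$ over $\CP^\infty$, and let $X=\Sigma^nY$. This space is $m$-connected. Put $c=\Theta_*\inv_*a=\iota_*\Theta_*a$, so that $\Phi(c)=0$ on $H_*(\Omega^nX;R)$. Since $\iota$ is a homotopy equivalence, it suffices to show that $c=0$.

Let $C_k=\D_n(k)/\Sigma_k$. By Segal's theorem \cite{Se}, for $k$ large the class $c*[k-1]$ is the image of a class $\tilde c\in H_*(C_k;R)$. Consider the map $\CP^\infty\to Y\to\Omega^nX$ given by the zero section. The coproduct of $\gamma_j$ is $\sum\gamma_l\times\gamma_{j-l}$, so the first formula of \eqref{conv} is valid over $R$ on the images of the $\gamma_j$. Hence $\Phi(c*[k-1])$ kills these images.

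Let $W_k$ be the $k$-th stage of May's model \cite{MaG} of $\Omega^n\Sigma^nY$. By Snaith's splitting \cite{Sn}, its homology embeds in that of $\Omega^nX$. So $\tilde c\times\gamma_{km}$ is killed by the map
\[
C_k\times\CP^\infty\to W_k\to W_k/W_{k-1}=\D_n(k)_+\wedge_{\Sigma_k}Y^{\wedge k},
\]
which puts the same label on all $k$ disks. The target is the Thom space of a complex vector bundle over $\D_n(k)\times_{\Sigma_k}(\CP^\infty)^k$. Apply the Thom isomorphism and project to $C_k$. We find that
\[
\mathrm{pr}_*\bigl(\mathrm{eu}\cap(\tilde c\times\gamma_{km})\bigr)=0,
\]
where $\mathrm{eu}$ is the Euler class of the tensor product of $L^{\oplus m}$ with the permutation bundle of rank $k$ over $C_k$. This Euler class is a monic polynomial of degree $km$ in $c_1(L)$, with coefficients in $H^*(C_k;\Z)$. The left-hand side is therefore $\tilde c$. Hence $\tilde c=0$ and $c=0$.
\end{proof}

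We can now say exactly over which rings the rational picture persists.

\begin{cor}
Let $n\geq3$. All the classes $a_{4i-1}$ act as zero on $H_*(\Omega^nX;R)$, for every $n$-connected space $X$ with trivial action, if and only if $n!$ is invertible in $R$.
\end{cor}

\begin{proof}
By Theorem~\ref{ideal} and \eqref{quot}, $a_{4i-1}$ always acts as zero if and only if $R/d_iR=0$. By \eqref{staudt}, the primes which divide some $d_i$ with $2\leq2i\leq n-1$ are exactly the primes $p\leq n$.
\end{proof}

\end{document}
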